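\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks,urlcolor=blue,citecolor=blue}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\erfc}{erfc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Rigidity of mock theta functions at the self-dual point]
{Rigidity of mock theta functions: uniqueness from one inequality at the
self-dual point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Costin, Dunne and Saraeb
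that the distinguished mock theta vectors of orders $3$, $5$, $7$ and $11$ are
the only normalized holomorphic solutions of their transformation laws.

\vspace{1mm}

\noindent All four orders follow from one inequality, obtained from Cauchy's
estimate, for the value at $\tau=i$ of the difference of two solutions. At that
point the transformation law becomes a linear equation, and no nonzero vector
satisfies both the equation and the inequality. The uniqueness argument uses no
Wronskians, no auxiliary modular forms, and no results from the theory of
modular forms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since Watson \cite{Watson}, it has been known that mock theta functions obey
modular transformation laws in which Mordell integrals appear as inhomogeneous
terms; see \cite{Zwegers,Zag09,GM12}. Costin, Dunne and Saraeb \cite{CDS}
treat these laws as equations for unknown power series. Their uniqueness
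theorem \cite[Theorems 3.1, 3.3 and 3.6]{CDS} says that, in orders $3$, $5$, $7$
and $11$, the known mock theta vector is the only solution of minimal growth.
They apply it to the problem of crossing the natural boundary, which we do not
discuss.

\vspace{2mm}

For orders $5$, $7$ and $11$, the proof in \cite{CDS} divides the difference of
two solutions by Dedekind's $\eta$ function and forms its Wronskian. A scalar
modular form is built from the Wronskian in each order and shown to vanish.
The Wronskian criterion for linear dependence and a Vandermonde argument then
finish the proof. Order $3$ is handled by different means, using either the
cusps of the theta group or the modular lambda function. There are earlier
proofs for order $3$ in \cite{CDGG}, and for orders $3$ and $5$ in \cite{CDS0}.
Closely related results on optimal mock Jacobi forms, resting on the theory of
Jacobi forms of weight one, are in \cite[\S9]{DMZ} and \cite{CD}. The
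order-$11$ vector is not optimal in that sense.

\vspace{2mm}

In this paper we prove the same theorem by one direct estimate. After the
rational powers of $Q=e^{2\pi i\tau}$ are included, the difference of two
solutions is a vector $h$ whose $j$th component is $Q^{\lambda_j}$ times a
power series. We show that
\begin{equation}\label{eq:intro}
\sum_j e^{2\pi\lambda_j}|h_j(i)|^2\le 16\sum_j|h_j(i)|^2,
\end{equation}
and that $h(i)=0$ forces $h\equiv0$. Thus the components with large exponents
can make up only a small part of $h(i)$. But the transformation law places
$h(i)$ on an explicit line, or for order $11$ in an explicit plane, where these
components are too large for \eqref{eq:intro}. The tools are Cauchy's estimate,
the maximum principle, and a few numerical inequalities that can be checked by
hand. The longest check concerns a $2\times2$ matrix.

\vspace{2mm}

Comparing a modular object on a low horizontal line with its values higher up
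is a classical device. It underlies Siegel's proof of finite dimensionality
\cite{Siegel} and Hejhal's algorithm \cite{Hejhal}. The point $\tau=i$ is used
in \cite{CDGG,ACDGO} to compute solutions numerically, and in \cite{CDS} to find
a zero of the order-$11$ Wronskian. What we add is that the classical
comparison, made explicit and combined with the equation at $\tau=i$, is
already enough for uniqueness.

\vspace{2mm}

As in \cite{CDS}, existence comes from the known modular behavior of the mock
theta functions themselves. We state those results and convert them to the
required form. No lemma of \cite{CDS} is used.

\subsection{The mock theta vectors}

With $(a;q)_n=\prod_{k=0}^{n-1}(1-aq^k)$, the functions of orders $3$, $5$ and
$7$ are
\begin{gather*}
f(q)=\sum_{n\ge0}\frac{q^{n^2}}{(-q;q)_n^2},\qquad
\omega(q)=\sum_{n\ge0}\frac{q^{2n(n+1)}}{(q;q^2)_{n+1}^2},\\
\chi_0(q)=\sum_{n\ge0}\frac{q^n}{(q^{n+1};q)_n},\qquad
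\chi_1(q)=\sum_{n\ge0}\frac{q^n}{(q^{n+1};q)_{n+1}},\\
\cF_0(q)=\sum_{n\ge0}\frac{q^{n^2}}{(q^{n+1};q)_n},\quad
\cF_1(q)=\sum_{n\ge0}\frac{q^{(n+1)^2}}{(q^{n+1};q)_{n+1}},\quad
\cF_2(q)=\sum_{n\ge0}\frac{q^{n(n+1)}}{(q^{n+1};q)_{n+1}}.
\end{gather*}
Zagier's functions of order $11$ \cite{Zag09} are, for $r\in\Z/11\Z$,
\begin{equation}\label{eq:zagier}
\mathcal M_{11,r}(\tau)=\frac1{\eta(\tau)^3}
\sum_{\substack{m>2|n|/11\\ n\equiv r\ (\mathrm{mod}\ 11)}}
\Bigl(\frac{-4}{m}\Bigr)\Bigl(\frac{12}{n}\Bigr)
\Bigl(m\sgn(n)-\frac n6\Bigr)Q^{m^2/8-n^2/264},
\end{equation}
where $\eta(\tau)=Q^{1/24}(Q;Q)_\infty$. They are odd in $r$.

\subsection{Organization of the paper}
Section~\ref{S:notation} sets out the transformation laws, and
Section~\ref{S:results} states the theorems. The uniqueness proofs are in
Section~\ref{S:proofs}. Section~\ref{S:Mordell} matches the known laws with the
normalization of \cite{CDS}.

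\section{Notation and Framework}\label{S:notation}

Let $\mathbb H$ be the upper half-plane and $\mathbb D$ the unit disk. For
$\tau\in\mathbb H$ and real $r$, put
\[
t=-\pi i\tau,\qquad q^r=e^{-rt},\qquad Q^r=e^{-2rt},\qquad
q_1^r=e^{-r\pi^2/t},\qquad Q_1^r=e^{-2r\pi^2/t}.
\]
For a real diagonal matrix $\Lambda=\diag(\lambda_j)$ we write
$Q^\Lambda=\diag(Q^{\lambda_j})$. The norm on $\C^\ell$ is Euclidean, and
$\ord_0X$ lists the orders of vanishing of the components of $X$ at $0$. Define
\[
(\cS Y)(\tau)=\sqrt{\pi/t}\;Y(-1/\tau)=(-i\tau)^{-1/2}\,Y(-1/\tau).
\]
Then $\cS^2Y=Y$ and $(\cS Y)(i)=Y(i)$. By the identity theorem, it makes no
difference whether the laws in this section are imposed for $t>0$ or on all of
$\mathbb H$.

\subsection{The system for $p=5,7,11$}

Let $\ell=(p-1)/2$. For $1\le j,k\le\ell$, set
\[
\Delta_j=\frac{(6j-p)^2}{24p},\qquad
M_{jk}=\frac2{\sqrt p}(-1)^{j+k+\lfloor (p+3)/6\rfloor}\sin\frac{6\pi jk}{p},
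\]
and $\Delta=\diag(\Delta_j)$. The real symmetric matrix $M=M^{(p)}$ satisfies
$M^2=I$, by the orthogonality relation
$\sum_{k=1}^{\ell}\sin\frac{6\pi jk}p\sin\frac{6\pi mk}p=\frac p4\delta_{jm}$.
In particular it preserves norms.

Write $\phi_a(u)=\sinh((12p-2a)u)/\sinh(12pu)$ and $d=6j-p$. The
Mordell--Appell vector $\cL=\cL^{(p)}$ of \cite{CDS} is given by
\begin{equation}\label{eq:Lvec}
\begin{gathered}
\cL_j(t)=\sqrt{\frac{48p}{\pi t}}\int_0^\infty e^{-12pu^2/t}\,k_j(u)\,du,\\
k_j=\sgn(d)\,\phi_{|d|}+\phi_{6p-d}+\phi_{2p+d}+\phi_{4p-d}.
\end{gathered}
\end{equation}
All four indices lie in $(0,12p)$, so $|k_j|\le4$ and
\begin{equation}\label{eq:Lbound}
|\cL_j(t)|\le4(\cos\arg t)^{-1/2}.
\end{equation}
The system for an unknown holomorphic function $X:\mathbb D\to\C^\ell$ is
\begin{equation}\label{eq:system}
Q^{-\Delta}X(Q)+\sqrt{\frac\pi t}\,M\,Q_1^{-\Delta}X(Q_1)=\cL(t).
\end{equation}
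The mock theta vectors $X^{(p)}$ are defined by
\begin{equation}\label{eq:dictionary}
\begin{gathered}
X^{(5)}=-\tfrac23\bigl(\chi_0(Q)-2,\ Q\chi_1(Q)\bigr)^T,\qquad
X^{(7)}=-\bigl(\cF_0(Q),\ \cF_1(Q),\ Q\cF_2(Q)\bigr)^T,\\
Q^{-\Delta}X^{(11)}=\bigl((-1)^j\mathcal M_{11,6j}\bigr)_{j=1}^5
=(\mathcal M_{11,5},\mathcal M_{11,1},\mathcal M_{11,4},
\mathcal M_{11,2},\mathcal M_{11,3})^T.
\end{gathered}
\end{equation}

\subsection{The classical transformation laws}

Let
\[
L(r,t)=\int_0^\infty e^{-\frac32tx^2}\,
\frac{\cosh((3r-2)tx)+\cosh((3r-1)tx)}{\cosh(\frac32tx)}\,dx,
\]
and
\begin{align*}
V_5&=\bigl(Q^{-1/120}(\chi_0(Q)-2),\ Q^{71/120}\chi_1(Q)\bigr)^T,\\
V_7&=\bigl(Q^{-1/168}\cF_0(Q),\ Q^{-25/168}\cF_1(Q),\ Q^{47/168}\cF_2(Q)\bigr)^T.
\end{align*}
The laws of orders $5$ and $7$ in \cite[pp.~118--119]{GM12}, evaluated at $2t$
and written in matrix form, are
\begin{align}
V_5+M^{(5)}\cS V_5&=-\sqrt{135t/\pi}\,\bigl(L(j/5,10t)\bigr)_{j=1}^2,
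\label{eq:law5}\\
V_7+M^{(7)}\cS V_7&=-\sqrt{84t/\pi}\,\bigl(L(j/7,14t)\bigr)_{j=1}^3
+2Q^{-1/168}(1,0,0)^T.\label{eq:law7}
\end{align}
Watson's laws of order $3$ \cite{Watson}, \cite[p.~114]{GM12} are
\begin{equation}\label{eq:law3}
\begin{aligned}
q^{2/3}\omega(-q)+\sqrt{\frac\pi t}\,q_1^{2/3}\omega(-q_1)
&=\sqrt{\frac{12}{\pi t}}\int_0^\infty e^{-3x^2/t}\frac{\sinh x}{\sinh3x}\,dx,\\
q^{2/3}\omega(q)-\sqrt{\frac\pi{4t}}\,q_1^{-1/12}f(q_1^2)
&=-\sqrt{\frac{12}{\pi t}}\int_0^\infty e^{-3x^2/t}\frac{\cosh x}{\cosh3x}\,dx.
\end{aligned}
\end{equation}

\section{Statement of Main Results}\label{S:results}

The following are Theorems 3.1, 3.3 and 3.6 of \cite{CDS}. Fix
$\theta_0\in(0,\pi/2)$. All growth conditions refer to the limit $t\to0$ with
$|\arg t|\le\theta_0$.

\begin{thm}\label{T:classical}
Among vectors of functions holomorphic in $\mathbb D$:
\begin{enumerate}
\item $(\chi_0,\chi_1)$ is the only solution of \eqref{eq:law5}.
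\item $\cF=(\cF_0,\cF_1,\cF_2)$ is the only solution of \eqref{eq:law7} with
$\ord_0\cF\ge(0,1,0)$. It is also the only solution with
$\cF(e^{-t})=O(|t|^{-1/2}|q_1|^{-1/42})$.
\item $X^{(11)}$ is the only solution $X$ of \eqref{eq:system}, for $p=11$, with
$\ord_0X\ge(0,0,1,1,2)$. It is also the only solution with
$X(e^{-2t})=O(|t|^{-1/2}|Q_1|^{-25/264})$.
\end{enumerate}
\end{thm}

To state the three cases together, let
\begin{gather*}
\nu^{(5)}=(0,1),\qquad\nu^{(7)}=(0,1,1),\qquad\nu^{(11)}=(0,0,1,1,2),\\
\kappa_5=\tfrac1{120},\qquad\kappa_7=\tfrac1{168},\qquad
\kappa_{11}=\tfrac{25}{264}.
\end{gather*}
In every case $\nu^{(p)}_j=\lceil\Delta_j-\kappa_p\rceil$.

\begin{thm}\label{T:uniform}
Let $p\in\{5,7,11\}$. Then $X^{(p)}$ is the only holomorphic solution $X$ of
\eqref{eq:system} with
\begin{equation}\label{eq:order}
\ord_0X\ge\nu^{(p)}.
\end{equation}
It is also the only holomorphic solution with
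\begin{equation}\label{eq:growth}
X(e^{-2t})=O\bigl(|t|^{-1/2}|Q_1|^{-\kappa_p}\bigr).
\end{equation}
\end{thm}

We prove both theorems in \S\ref{S:5711}. Order $3$, which needs no
normalization, is proved in \S\ref{S:3}.

\begin{thm}\label{T:three}
The only pair of functions holomorphic in $\mathbb D$ that solves
\eqref{eq:law3} is $(f,\omega)$.
\end{thm}

\section{Proofs}\label{S:proofs}

\subsection{The Self-Dual Point Method}

\begin{lemma}\label{L:main}
Let $\Lambda=\diag(\lambda_j)$ with all $\lambda_j\ge-\frac1{10}$, and let
$h(\tau)=Q^\Lambda g(Q)$ with $g:\mathbb D\to\C^\ell$ holomorphic. Suppose that
$\|h(\tau)\|=\|(\cS h)(\tau)\|$ on $\mathbb H$. Then
\begin{equation}\label{eq:main}
\|e^{\pi\Lambda}h(i)\|\ \le\ \max_{\Im\tau=1/2}\|h(\tau)\|\ \le\ 4\,\|h(i)\|.
\end{equation}
In particular, $h\equiv0$ if
$\|e^{\pi\Lambda}h(i)\|^2\ge\gamma\|h(i)\|^2$ for some $\gamma>16$.
\end{lemma}

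\begin{proof}
Put $G=e^{-\pi\Lambda}g$, so that
\[
\|h(\tau)\|=\|e^{-\pi(2\Im\tau-1)\Lambda}G(Q)\|,\qquad
G(e^{-2\pi})=e^{\pi\Lambda}h(i).
\]
The middle term of \eqref{eq:main} is therefore $K=\max_{|z|=e^{-\pi}}\|G(z)\|$,
and the first inequality is the maximum principle. By Cauchy's estimate, the
$n$th Taylor coefficient of $G$ has norm at most $Ke^{\pi n}$. Since $e^\pi>23$,
\begin{equation}\label{eq:flat}
\|G(z)-G(e^{-2\pi})\|\le2K\sum_{n\ge1}e^{-\pi n}\le\frac K{11}
\qquad\text{for }|z|\le e^{-2\pi}.
\end{equation}

Choose $\tau=x+\frac i2$ with $|x|\le\frac12$ and $\|h(\tau)\|=K$. Then
$\frac14\le|\tau|^2\le\frac12$. Hence $|\tau|^{-1/2}\le\sqrt2$, the height
$y=\Im(-1/\tau)=1/(2|\tau|^2)$ lies in $[1,2]$, and \eqref{eq:flat} applies to
$z=Q_1$. Consequently
\begin{align*}
K=\|(\cS h)(\tau)\|&\le\sqrt2\,\|e^{-\pi(2y-1)\Lambda}G(Q_1)\|\\
&\le\sqrt2\,\|e^{-2\pi(y-1)\Lambda}h(i)\|
+\sqrt2\,\|e^{-\pi(2y-1)\Lambda}\|\,\frac K{11}\\
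&\le\sqrt2\,e^{\pi/5}\|h(i)\|+\sqrt2\,e^{3\pi/10}\,\frac K{11}
\ \le\ \frac83\|h(i)\|+\frac13K,
\end{align*}
where the last step uses $e^{\pi/10}<1.37$. Thus $K\le4\|h(i)\|$.

Under the final hypothesis of the lemma, \eqref{eq:main} gives $h(i)=0$ and then
$K=0$. So $G\equiv0$.
\end{proof}

We verify that hypothesis with the following fact from linear algebra.

\begin{lemma}\label{L:proj}
Let $J\subset\{1,\dots,\ell\}$, and let $P$ be an orthogonal projection on
$\C^\ell$ of rank at most $|J|$. Suppose that the eigenvalues of
$P_J=(P_{jk})_{j,k\in J}$ are at least $c>0$. Then
$\sum_{j\in J}|v_j|^2\ge c\|v\|^2$ for every $v$ in the range of $P$.
\end{lemma}

\begin{proof}
For $u$ supported on $J$ we have $\|Pu\|^2=\langle Pu,u\rangle\ge c\|u\|^2$.
So $P$ is injective on these vectors, and by counting dimensions $v=Pu$ for one
of them. Then
\[
\|v\|^2=\langle v,u\rangle
\le\Bigl(\sum_{j\in J}|v_j|^2\Bigr)^{1/2}c^{-1/2}\|v\|.\qedhere
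\]
\end{proof}

\subsection{Order 5, 7 and 11 Uniqueness}\label{S:5711}

\begin{proof}[Proof of Theorem \ref{T:uniform}]
The vector $X^{(p)}$ satisfies \eqref{eq:system} and \eqref{eq:order}; this is a
restatement of its known transformation law, carried out in
Section~\ref{S:Mordell}. Let $X$ be another such solution, and put
$h=Q^{-\Delta}(X-X^{(p)})$. Then
\[
h=-M\,\cS h .
\]
Hence $\|h\|=\|\cS h\|$, and $h(i)$ lies in the range of the orthogonal
projection $P=\frac12(I-M)$. By \eqref{eq:order}, $h=Q^\Lambda g(Q)$ with $g$
holomorphic and $\lambda_j=\nu_j^{(p)}-\Delta_j$.

Let $J=\{j:\lambda_j>\frac12\}$, $w=\min_{j\in J}e^{2\pi\lambda_j}$ and
$\sigma_k=\sin(k\pi/p)$. The definitions give
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c}
p&(\lambda_j)&\text{diagonal of }\frac{\sqrt p}2M&J&w\\\hline
5&\frac1{120}(-1,71)&(\sigma_1,-\sigma_1)&\{2\}&>40\\
7&\frac1{168}(-1,143,47)&(-\sigma_1,\sigma_3,\sigma_2)&\{2\}&>200\\
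11&\frac1{264}(-25,-1,215,95,167)&
(\sigma_5,\sigma_2,\sigma_1,\sigma_3,-\sigma_4)&\{3,5\}&>50
\end{array}
\]
All the $\lambda_j$ exceed $-\frac1{10}$. Since $0<\sigma_1<\dots<\sigma_\ell$,
we have $\tr M\ge0$, so $P$ has rank at most $\lfloor\ell/2\rfloor=|J|$.
Lemma~\ref{L:proj} applies with the following constants.
\begin{itemize}
\item For $p=5$, $P_{22}>\frac12$. Take $c=\frac12$.
\item For $p=7$, $P_{22}\ge\frac12-\frac1{\sqrt7}>\frac1{10}$. Take
$c=\frac1{10}$.
\item For $p=11$,
\[
P_J=\frac12I-\frac1{\sqrt{11}}
\begin{pmatrix}\sigma_1&\sigma_2\\\sigma_2&-\sigma_4\end{pmatrix}
=\begin{pmatrix}\phantom{-}0.415\ldots&-0.163\ldots\\
-0.163\ldots&\phantom{-}0.774\ldots\end{pmatrix}.
\]
Since $0.08\cdot0.44>0.17^2$, the matrix $P_J-\frac13I$ is positive definite.
Take $c=\frac13$.
\end{itemize}
In each case $cw>16$, and
\[
\|e^{\pi\Lambda}h(i)\|^2\ge w\sum_{j\in J}|h_j(i)|^2\ge cw\,\|h(i)\|^2 .
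\]
By Lemma~\ref{L:main}, $h\equiv0$, that is, $X=X^{(p)}$.

It remains to see that \eqref{eq:order} and \eqref{eq:growth} are equivalent
for holomorphic solutions of \eqref{eq:system}. Any such solution satisfies
\[
\|Q_1^{-\Delta}X(Q_1)\|=\sqrt{|t|/\pi}\;\|\cL(t)-Q^{-\Delta}X(Q)\|.
\]
As $t\to0$ in the sector, $Q_1\to0$ and $Q^{-\Delta}\to I$, while $\cL$ stays
bounded by \eqref{eq:Lbound}. So \eqref{eq:growth} holds exactly when
$Q_1^{-\Delta}X(Q_1)=O(|Q_1|^{-\kappa_p})$. This means that
$\ord_0X_j\ge\Delta_j-\kappa_p$ for all $j$, which is \eqref{eq:order}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:classical}]
Part (3) is the case $p=11$ of Theorem~\ref{T:uniform}. For (1) and (2), the
substitutions \eqref{eq:dictionary} turn \eqref{eq:law5} and \eqref{eq:law7} into
\eqref{eq:system}; see \S\ref{S:57}. The last component of the resulting vector
has a factor $Q$. Hence \eqref{eq:order} is automatic for $p=5$, and for $p=7$ it
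reads $\cF_1(0)=0$. The growth condition in (2) becomes \eqref{eq:growth} when
$t$ is replaced by $2t$.
\end{proof}

\subsection{Order 3 Uniqueness}\label{S:3}

\begin{proof}[Proof of Theorem \ref{T:three}]
The pair $(f,\omega)$ is a solution by Watson's formulas. Let
$(\delta f,\delta\omega)$ be the difference of two solutions. Following the
arrangement in \cite{Zwegers}, set
\[
A=q^{-1/12}\delta f(q^2),\qquad B=2q^{2/3}\delta\omega(q),\qquad
C=2q^{2/3}\delta\omega(-q).
\]
By \eqref{eq:law3}, $\cS C=-C$ and $\cS A=B$, and therefore $\cS B=A$. We
separate the even and odd parts of $\delta\omega$ by putting
\[
h=\Bigl(A,\ \frac{B+C}{\sqrt2},\ \frac{B-C}{\sqrt2}\Bigr)^T=Q^\Lambda g(Q),
\qquad\Lambda=\diag\Bigl(-\frac1{24},\frac13,\frac56\Bigr),
\]
where $g$ is holomorphic in $\mathbb D$. Then
$\|h\|^2=|A|^2+|B|^2+|C|^2=\|\cS h\|^2$. At $\tau=i$ we have $C=0$ and $A=B$, so
$|h_3(i)|^2=\frac14\|h(i)\|^2$. Lemma~\ref{L:main}, with
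$\gamma=\frac14e^{5\pi/3}>40$, gives $h\equiv0$.
\end{proof}

\section{Results for the Mordell--Appell integrals}\label{S:Mordell}

Here we check that the known transformation laws of $X^{(p)}$ take the form
\eqref{eq:system}, and that $X^{(p)}$ satisfies \eqref{eq:order}. These are the
routine computations indicated in \cite{CDS}. It suffices to take $t>0$.

\subsection{The transformation laws for orders 5 and 7}\label{S:57}

The addition formulas give
\[
\phi_a(u)+\phi_{6p-a}(u)=\frac{\cosh((6p-2a)u)}{\cosh(6pu)},\qquad
\phi_a(u)+\phi_{-a}(u)=2\cosh(2au).
\]
With $d=6j-p$, it follows that
\[
k_j(u)=\frac{\cosh((12j-8p)u)+\cosh((12j-4p)u)}{\cosh(6pu)}
-2\cdot\mathbf 1_{d<0}\cosh(2du).
\]
In \eqref{eq:Lvec}, substitute $u=tx/2$ in the first term and evaluate the
Gaussian integral in the second. The result is
\[
\cL_j(t)=\sqrt{12pt/\pi}\;L(j/p,2pt)-2\cdot\mathbf 1_{6j<p}\,Q^{-\Delta_j}.
\]
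So the right sides of \eqref{eq:law5} and \eqref{eq:law7} are
$-\frac32\cL^{(5)}$ and $-\cL^{(7)}$. Since $V_5=-\frac32Q^{-\Delta}X^{(5)}$ and
$V_7=-Q^{-\Delta}X^{(7)}$, these laws are equivalent to \eqref{eq:system}.
Condition \eqref{eq:order} follows from \eqref{eq:dictionary} and $\cF_1(0)=0$.

\subsection{The transformation law for order 11}

Let $Y=Q^{-\Delta}X^{(11)}$. In a nonzero term of \eqref{eq:zagier} with $r=6j$,
the integer $m$ is odd and $n^2\equiv(6j-11)^2\pmod{264}$. Hence all exponents of
$Y_j$ lie in $-\Delta_j+\Z$. The inequality
$\frac{m^2}8-\frac{n^2}{264}>\frac{m^2}{96}$ gives convergence on $\mathbb H$. It
also shows that the terms with $m\ge3$ contribute to $Y_j$ only exponents greater
than $-\frac1{32}$. For $m=1$ we have $|n|\le5$, and the exponents are at least
$-\frac{25}{264}$. Thus $X^{(11)}$ is holomorphic in $\mathbb D$ and satisfies
\eqref{eq:order}.

Define
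\begin{align*}
\varepsilon_j(n)&=(-1)^j\Bigl(\frac{12}n\Bigr)
\bigl(\mathbf 1_{n\equiv6j\ (\mathrm{mod}\ 11)}
-\mathbf 1_{n\equiv-6j\ (\mathrm{mod}\ 11)}\bigr),\\
R_j(\tau)&=\sum_{n\ge1}\varepsilon_j(n)
\erfc\bigl(n\sqrt{\pi\Im\tau/66}\,\bigr)\,Q^{-n^2/264}.
\end{align*}
The result we quote is the modularity of Zagier's completion \cite{Zag09}. A
full proof, in exactly this normalization, is in
\cite[Proposition 4.2 and Lemma 4.3]{NR}. It states that
$\widehat H=\eta^3(Y-R)$ satisfies
$\widehat H(-1/\tau)=\tau^2M^{(11)}\widehat H(\tau)$. Since $\cS\eta=\eta$, this
is equivalent to
\[
Y+M\cS Y=R+M\cS R.
\]
To obtain \eqref{eq:system} we must show that $R+M\cS R=\cL$. This is the period
integral computation of \cite{Zwegers,Zag09}, which runs as follows.

Let $\vartheta_j(s)=\sum_{n\ge1}n\,\varepsilon_j(n)e^{-n^2s/132}$. From
$\frac1{132}=\frac1{11}-\frac1{12}$ and the Gauss sum of
$\bigl(\frac{12}\cdot\bigr)$ we get
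\[
\sum_{n\bmod132}\varepsilon_j(n)e^{2\pi inm/132}
=2i\sqrt{12}\,(-1)^j\Bigl(\frac{12}m\Bigr)\sin\frac{12\pi jm}{11}
=i\sqrt{132}\sum_{k=1}^5M_{jk}\varepsilon_k(m).
\]
Poisson summation therefore gives
\begin{equation}\label{eq:theta}
M\vartheta(\pi^2/s)=(s/\pi)^{3/2}\vartheta(s).
\end{equation}

With $d=6j-11$, the function $\varepsilon_j$ equals $1$ on the classes $d$,
$66-d$, $22+d$, $44-d$ modulo $132$. It equals $-1$ on their negatives and $0$
elsewhere. Expanding each $\phi_a$ in a geometric series thus gives
$k_j(u)=\sum_{n\ge1}\varepsilon_j(n)e^{-2nu}$. We now use the elementary
integrals
\begin{align*}
\sqrt{\frac{528}{\pi t}}\int_0^\infty e^{-132u^2/t-2nu}\,du
&=e^{n^2t/132}\erfc\bigl(n\sqrt{t/132}\,\bigr),\\
\frac1{\sqrt{132\pi}}\int_a^\infty\frac{ne^{-n^2s/132}}{\sqrt{s+t}}\,ds
&=e^{n^2t/132}\erfc\bigl(n\sqrt{(a+t)/132}\,\bigr),
\end{align*}
with $a=0$ and $a=t$. Multiplying by $\varepsilon_j(n)$ and summing, we find
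\begin{equation}\label{eq:periods}
\cL(t)=\frac1{\sqrt{132\pi}}\int_0^\infty\frac{\vartheta(s)\,ds}{\sqrt{s+t}},
\qquad
R(it/\pi)=\frac1{\sqrt{132\pi}}\int_t^\infty\frac{\vartheta(s)\,ds}{\sqrt{s+t}}.
\end{equation}
Termwise integration is justified by dominated convergence. Indeed,
$\varepsilon_j$ is odd and periodic, so its partial sums are bounded. By
summation by parts, the partial sums of $k_j$ are uniformly bounded and those of
$\vartheta_j$ are uniformly $O(s^{-1/2})$. The latter are also $O(e^{-s/132})$
for $s\ge1$.

Finally, replace $t$ by $\pi^2/t$ in the second formula of \eqref{eq:periods},
substitute $s\mapsto\pi^2/s$, and apply \eqref{eq:theta}:
\[
(M\cS R)(it/\pi)=\frac1{\sqrt{132\pi}}\int_0^t\frac{\vartheta(s)\,ds}{\sqrt{s+t}}.
\]
Together with \eqref{eq:periods}, this gives $R+M\cS R=\cL$. \qed

\end{document}
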